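# Limits of multivariate elliptic biorthogonal functions: a proof by concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Bult and Rains proved that the $p\to0$ limits of the $BC_n$ elliptic biorthogonal functions have the same classification for every $n$. We give a short proof. After normalization, the order of vanishing in $p$ is concave in the scaling exponents on each cell of a tiling by $E_6$ lattice polytopes. A trivial bound at the vertices and a calculation near one point then determine it everywhere, in closed form. The classification follows by comparing slopes.

## 1. The theorem

Let
$$R_\lambda=\tilde R^{(n)}_\lambda(z_1,\dots,z_n;t_0{:}t_1,t_2,t_3;u,t_4;q,t;p),\qquad t^{2n-2}t_0t_1t_2t_3t_4u=pq,$$
be the biorthogonal functions of Rains [R1, R2], defined in §2. We write $u,t_4$ for his $u_0,u_1$. For $n=1$ they are the functions of Spiridonov and Zhedanov [SZ, S]. The indexing partitions have at most $n$ parts. Interchanging $u$ and $t_4$ gives the dual family $R'_\lambda$, with $\langle R_\lambda,R'_\mu\rangle=\delta_{\lambda\mu}N_\lambda$.

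The space of exponents is
$$X=\{x=(\alpha_0,\dots,\alpha_4,\gamma;\zeta)\in\mathbb R^7:\ \alpha_0+\dots+\alpha_4+\gamma=1\}.$$
Given $x\in X$, substitute $t_r\to p^{\alpha_r}t_r$, $u\to p^\gamma u$ and $z_i\to p^\zeta z_i$, keeping $q,t$ fixed. Each of our functions $f$ becomes $p^{\operatorname{val}f}(\operatorname{lc}f+o(1))$ as $p\to0$. Here $\operatorname{val}f$ is its *valuation*, and the nonzero rational function $\operatorname{lc}f$ is its *limit*. Linear independence of limits is meant over the field of rational functions in $q,t$ and the parameters.

Call $x$ *$n$-admissible* if the limits form a biorthogonal system in $n$ variables. This means that each of the families $\operatorname{lc}R_\lambda$ and $\operatorname{lc}R'_\lambda$ is linearly independent, and that the rescaled norms have finite nonzero limits:
$$\operatorname{val}R_\lambda+\operatorname{val}R'_\lambda=\operatorname{val}N_\lambda\quad\text{for all }\lambda .$$

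**Theorem.** *Fix any $x\in X$.*

**(a)** *For all $n$ and $\lambda$ we have $\operatorname{val}R_\lambda=|\lambda|\,\phi(x)$, where $\phi$ is the function (10) below.*

**(b)** *If the univariate limit $\operatorname{lc}\tilde R^{(1)}_{(1)}$ is free of $z$, then so is $\operatorname{lc}R_\lambda$ for all $n$ and $\lambda$. Otherwise the $\operatorname{lc}R_\lambda$ are linearly independent for every $n$. In that case, those with $\lambda\subset m^n$ form a basis of the space of limits of elements of $V_m$, the span of the interpolation functions $R^*_\mu(z;t_0,u)$ with $\mu\subset m^n$. In both cases the limit can be taken term by term in a suitable expansion in interpolation functions.*

**(c)** *For every $n\ge 1$, the vector $x$ is $n$-admissible if and only if it is $1$-admissible.*

**Previous work.** Van de Bult and Rains classified the univariate limits in [BR1]. They found 38 systems, including the whole $q$-Askey scheme. The theorem above, without the closed formula for $\phi$, is the main result of their paper [BR2]. It transfers that classification to every $n$.

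Theirs is the only earlier proof I know. The difficulty is that the leading terms in the sum defining $R_\lambda$ can cancel. They first compute thirteen types of limits of interpolation functions. They then write $R_\lambda$ as a double sum whose inner sum $\Omega_{\lambda/\kappa}$ has eight forms related by $W(D_4)$. An identity among derivatives of piecewise linear functions, together with an iterated limit theorem, shows that one of the eight forms is free of cancellation.

**What is new.** We determine the valuation by concavity, without looking for a cancellation-free formula. This removes the sums $\Omega_{\lambda/\kappa}$, the comparison of their eight forms, and the catalogue of limits. It also gives the closed formula (10). The separate results of [BR2] on $\Omega_{\lambda/\kappa}$ and on particular limit families are not needed and are not reproved.

We use no result of [BR1] or [BR2]. Our inputs are five identities of Rains at fixed $p$, all also quoted in [BR2], and the classical Delaunay tiling of $E_6$.

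Three ideas are taken from [BR2]: counting factors in the branching rule, deducing independence from a more degenerate limit, and expanding with an auxiliary parameter of exponent $\zeta$. The lattice and polytope of §5 occur in [BR1, §4], where they serve to reduce the range of exponents. The link between degenerating theta functions and Delaunay cells is well known; see for example [AFMS, §2].

## 2. Definitions and quoted identities

Put
$$\theta(y)=\prod_{k\ge0}(1-p^ky)(1-p^{k+1}/y)=\prod_{k\ge1}(1-p^k)^{-1}\sum_{k\in\mathbb Z}(-1)^kp^{k(k-1)/2}y^k .$$
Then $\theta(p/y)=\theta(y)$ and $\theta(py)=\theta(1/y)=-\theta(y)/y$.

Let $C^0_\lambda(y)$, $C^-_\lambda(y)$ and $C^+_\lambda(y)$ be the products over the boxes $(i,j)\in\lambda$ of, respectively,
$$\theta(q^{j-1}t^{1-i}y),\qquad\theta(q^{\lambda_i-j}t^{\lambda'_j-i}y),\qquad\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}y).$$
For $C^0_{\lambda/\kappa}$, use only the boxes of $\lambda/\kappa$. In $\theta$ and $C$, several arguments or a sign $\pm$ denote a product. With $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$, put
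$$\Delta_\lambda(y\mid b_1,\dots,b_k)=\frac{C^0_{2\lambda^2}(pqy)}{C^-_\lambda(pq,t)\,C^+_\lambda(y,pqy/t)}\prod_{r=1}^k\frac{C^0_\lambda(b_r)}{C^0_\lambda(pqy/b_r)}.$$

As in [BR2], we define the interpolation functions by Rains's branching rule:
$$R^*_\mu(z;a,b)=\sum_{\emptyset=\mu^0\subset\dots\subset\mu^n=\mu}\ \prod_{k=1}^n c^{(k)}_{\mu^k\mu^{k-1}}.\tag{1}$$
Each $\mu^k/\mu^{k-1}$ is required to be a horizontal strip, and
$$c^{(k)}_{\mu\kappa}=J_{\mu\kappa}(t^{k-1}a/b)\;C^0_{\mu/\kappa}\!\left(t^{k-1}az_k^{\pm1},\,pqa/bt\right)\frac{C^0_\kappa(pqz_k^{\pm1}/bt,\;t^{k-1})}{C^0_\mu(pqz_k^{\pm1}/b,\;t^k)},$$
$$\begin{aligned}J_{\mu\kappa}(y)={}&\prod_{\substack{(i,j)\in\mu\\ \mu'_j=\kappa'_j}}\frac{\theta(q^{\mu_i+j-1}t^{2-\mu'_j-i}y,\ pq^{\mu_i-j+1}t^{\mu'_j-i})}{\theta(q^{\kappa_i+j-1}t^{1-\kappa'_j-i}y,\ pq^{\kappa_i-j+1}t^{\kappa'_j-i})}\\ &\times\prod_{\substack{(i,j)\in\mu\\ \mu'_j\ne\kappa'_j}}\frac{\theta(q^{\mu_i-j}t^{1+\mu'_j-i})}{\theta(pq^{\kappa_i+j}t^{-\kappa'_j-i}y)}\prod_{\substack{(i,j)\in\kappa\\ \mu'_j\ne\kappa'_j}}\frac{\theta(pq^{\mu_i+j}t^{1-\mu'_j-i}y)}{\theta(q^{\kappa_i-j}t^{1+\kappa'_j-i})}.\end{aligned}$$
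The exact powers of $q$ and $t$ in $J$ will play no role.

The binomial coefficients are
$$\binom\lambda\mu_{[A,B]}=\Delta_\mu(A/B\mid t^n,1/B)\;R^*_\mu\big((\sqrt A\,q^{\lambda_i}t^{1-i})_{i=1}^n;\ t^{1-n}\sqrt A,\ B/\sqrt A\big).\tag{2}$$
No square root survives in the argument of any $\theta$. Finally, with $A=1/ut_4$ and $B=1/t^{n-1}t_0t_4$,
$$R_\lambda=\sum_{\mu\subset\lambda}T_{\lambda\mu},\qquad T_{\lambda\mu}=\binom\lambda\mu_{[A,B]}R^*_\mu(z;t_0,u)\prod_{r=1}^4\frac{C^0_\mu(pq/ut_r)}{C^0_\mu(t^{n-1}t_0t_r)}.\tag{3}$$

We quote the following identities.

**(I1)** [R1, §3] At $z_i=t^{n-i}z$, the function $R^*_\mu(\,\cdot\,;a,b)$ equals
$$\frac{C^0_\mu(t^{n-1}az,\;a/z)}{C^0_\mu(pq/bz,\;pqt^{n-1}z/b)}.$$
In particular $R_\lambda=1$ at $z_i=t^{n-i}t_0$, so $R_\lambda\neq0$.

**(I2)** [R1, (4.8)]
$$\binom\lambda\lambda_{[A,B]}=\frac{C^+_\lambda(A)\,C^0_\lambda(1/B,\;pqA/B)}{C^+_\lambda(A/B)\,C^0_\lambda(B,\;pqA)}.$$

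**(I3)** [R1, Corollary 4.14] The function $R^*_\lambda(z;a',b)$ is a linear combination of the $R^*_\mu(z;a,b)$ with $\mu\subset\lambda$. The coefficients are free of $z$, and are binomial coefficients times quotients of theta functions.

**(I4)** [R1, §5] The following function is symmetric in $t_0,t_1,t_2,t_3$:
$$S_\lambda=R_\lambda\cdot\frac{C^0_\lambda(t^{n-1}t_0t_1,\;t^{n-1}t_0t_2,\;t^{n-1}t_0t_3,\;1/t^{n-1}t_0t_4)}{C^0_\lambda(pqt^{n-1}t_0/u)}.$$

**(I5)** [R2, §8]
$$N_\lambda^{-1}=\Delta_\lambda\big(1/ut_4\ \big|\ t^n,\;t^{n-1}t_0t_1,\;t^{n-1}t_0t_2,\;t^{n-1}t_0t_3,\;1/t^{n-1}t_0u,\;1/t^{n-1}t_0t_4\big).$$

## 3. Valuations

A *monomial* is a real power of $p$ times a Laurent monomial in $q,t$, the $z_i$ and the free parameters. The free parameters are $t_0,\dots,t_3,u$, together with $a,b$ when needed. The balancing condition makes $t_4$ a monomial.

Give $p$ weight $1$, give $q$ and $t$ weight $0$, and give every other variable its exponent as weight. The weight of a monomial is then an affine function of the exponents.

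Let $\mathcal A$ be the algebra of series generated by the monomials $y$ and the $\theta(y)$. An element $f\ne0$ of $\mathcal A$ has only finitely many terms below any given weight. Its valuation is the least weight of a term, and $\operatorname{lc}f$ is the sum of the terms of that weight, with $p$ set to $1$. Valuations add and limits multiply under products, so both extend to the fraction field $\mathcal K$. We put $\operatorname{val}0=\infty$.

A minimum of affine functions is concave. Hence, as a function of the exponents,

> $\operatorname{val}f$ is concave for $0\ne f\in\mathcal A$, and is therefore continuous for $0\ne f\in\mathcal K$.

**Lemma 1.** *Let $f_1,\dots,f_k\in\mathcal K$ be nonzero.*

1. *Suppose the $\operatorname{lc}f_i$ are independent, and let $c_i\in\mathcal K$ be free of $z$ and not all zero. Then $\operatorname{val}\sum c_if_i=\min\operatorname{val}(c_if_i)$. The limit of the sum is the sum of the limits of the terms attaining the minimum.*
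2. *The set of exponents at which the $\operatorname{lc}f_i$ are independent is closed.*

*Proof.* Part 1 holds because the limits of the minimal terms cannot cancel.

For part 2, suppose that $\sum d_i\operatorname{lc}f_i=0$ at some exponent vector. Clearing denominators and omitting zero terms, we may take the $d_i$ to be nonzero polynomials free of $z$. Insert powers of $p$ into the terms of $d_i$ to obtain $c_i$ with $\operatorname{lc}c_i=d_i$ and $\operatorname{val}(c_if_i)=0$. Then $\operatorname{val}\sum c_if_i>\min\operatorname{val}(c_if_i)$. By continuity this inequality persists nearby, so by part 1 the limits are dependent nearby. ∎

If $y$ has weight $s$ and $\theta(y)\neq0$, the series for $\theta$ gives $\operatorname{val}\theta(y)=\vartheta(s)$, where
$$\vartheta(s)=\min_{k\in\mathbb Z}\Big(\tfrac12k(k-1)+ks\Big)=\tfrac12s(1-s)-g(s),\qquad g(s)=\tfrac12\{s\}(1-\{s\}).$$
Here $\{s\}$ is the fractional part. The function $g$ is even, $1$-periodic and zero on $\mathbb Z$. The function $\vartheta$ is affine between consecutive integers. It equals $0$ on $[0,1]$ and $s$ on $[-1,0]$. If $s\notin\mathbb Z$, then $\operatorname{lc}\theta(y)$ is a single term.

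Write $f\approx f'$ if $f$ and $f'$ have equal valuations for all exponents. Up to $\approx$, we may ignore powers of $q,t$ inside nonzero theta factors, and we may drop nonzero factors $\theta(q^it^j)$ and $\theta(pq^it^j)$. For a monomial $y$ involving a parameter, counting factors gives
$$C^{0}_\lambda(y)\approx C^{\pm}_\lambda(y)\approx\theta(y)^{|\lambda|},\qquad \Delta_\lambda(y\mid t^n)\approx\Big(\frac{\theta(py)^2}{\theta(y)}\Big)^{|\lambda|}.\tag{4}$$
Likewise $J_{\mu\kappa}(y)\approx\theta(py)^{-|\mu/\kappa|}$, and so
$$c^{(k)}_{\mu\kappa}\approx\Big(\frac{\theta(az_k^{\pm1})}{\theta(bz_k^{\pm1})}\Big)^{|\mu/\kappa|}.\tag{5}$$

## 4. The individual terms

Give $a,b$ the exponents $\alpha,\beta$, and put
$$\rho=\vartheta(\alpha+\zeta)+\vartheta(\alpha-\zeta)-\vartheta(\beta+\zeta)-\vartheta(\beta-\zeta).$$
Let $\|s\|$ be the distance from $s$ to $\mathbb Z$. We have
$$g(\alpha+\zeta)+g(\alpha-\zeta)=\max(\|\alpha\|,\|\zeta\|)-\|\alpha\|^2-\|\zeta\|^2.$$
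Indeed, both sides are even and periodic in each variable, and they agree on $[0,\frac12]^2$. Therefore
$$\rho=\max(\|\beta\|,\|\zeta\|)-\max(\|\alpha\|,\|\zeta\|)+(\text{a function of }\alpha,\beta).\tag{6}$$

**Lemma 2.** *We always have $\operatorname{val}R^*_\mu(z;a,b)=|\mu|\rho$. If $\|\zeta\|$ lies weakly between $\|\alpha\|$ and $\|\beta\|$, the limits $\operatorname{lc}R^*_\mu(z;a,b)$ are linearly independent.*

*Proof.* By (5), every term of (1) has valuation $|\mu|\rho$. Thus $\operatorname{val}R^*_\mu\ge|\mu|\rho$.

Put (1) over a common denominator that is a product of theta functions, and set $z_i=t^{n-i}z$. This preserves the valuation of the denominator and cannot lower that of the numerator. By (I1) the result has valuation $|\mu|\rho$, which gives the reverse inequality.

By Lemma 1(2), it suffices to prove independence when $\|\zeta\|$ lies strictly between $\|\alpha\|$ and $\|\beta\|$. Then none of $\alpha\pm\zeta$, $\beta\pm\zeta$ is an integer, and $\varepsilon=\partial\rho/\partial\zeta$ is $\pm1$ by (6). The limit of each theta factor involving $z_k$ is a single term, whose degree in $z_k$ is the $\zeta$-derivative of its valuation. So the term of (1) indexed by a given chain has as its limit a nonzero multiple of
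$$\prod_k z_k^{\varepsilon|\mu^k/\mu^{k-1}|}.$$

Since $\mu^k\subset\mu$ has at most $k$ parts, $|\mu^k|\le\mu_1+\dots+\mu_k$. Exactly one chain gives equality for all $k$. Hence $\operatorname{lc}R^*_\mu$ is a polynomial in the $z_k^\varepsilon$ with lexicographically leading monomial $\prod z_k^{\varepsilon\mu_k}$. These monomials are distinct for distinct $\mu$. ∎

Define
$$h(x)=\sum_\pm\big(\vartheta(\alpha_0\pm\zeta)-\vartheta(\gamma\pm\zeta)\big)+\sum_{r=1}^4\big(\vartheta(\gamma+\alpha_r)-\vartheta(\alpha_0+\alpha_r)\big).\tag{7}$$
If $\vartheta(s)$ is replaced by $\frac12s(1-s)$, the first sum becomes $(\alpha_0-\gamma)(1-\alpha_0-\gamma)$ and the second becomes its negative. So (7) also holds with $-g$ in place of $\vartheta$.

**Lemma 3.** *We have $\operatorname{val}T_{\lambda\mu}\ge|\mu|\,h(x)$, with equality for $\mu=\emptyset$ and for $\mu=\lambda$.*

*Proof.* Expand (2) using (1). By the counts (4) and (5), each nonzero term is $\approx$ the $|\mu|$-th power of
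$$\frac{\theta(pA/B)^2\,\theta(1/B)}{\theta(A/B)\,\theta(pA)}\cdot\frac{\theta(A)}{\theta(B)\,\theta(B/A)}=-1 .$$
So the binomial coefficient has valuation at least $0$. It equals $1$ for $\mu=\emptyset$, and by (I2) it has valuation $0$ for $\mu=\lambda$. By Lemma 2 and (4), the other factors of $T_{\lambda\mu}$ have total valuation $|\mu|h(x)$. ∎

## 5. Proof of (a)

### Concavity

Call the hyperplanes $\gamma+\zeta\in\mathbb Z$ and $\gamma-\zeta\in\mathbb Z$ *walls*. They cut $X$ into the closed *chambers*
$$\{k\le\gamma+\zeta\le k+1,\quad l\le\gamma-\zeta\le l+1\},\qquad k,l\in\mathbb Z.$$

**Lemma 4.** *The function $\operatorname{val}S_\lambda$ is concave on each chamber.*

*Proof.* Say that a theta factor has *type* $y$ if its argument is $y^{\pm1}$ times integer powers of $p,q,t$.

The denominators in (1) have types $1$, $a/b$ and $bz_k^{\pm1}$. The denominators in (2) therefore have types $1$, $A/B$ and $B$, apart from the factor $C^0_\mu(pqA)$ in $\Delta_\mu$. That factor cancels against $C^0_\mu(pq/ut_4)$ in (3). Hence $S_\lambda=F/D$, where $F\in\mathcal A$ and $D$ is a product of theta functions of types
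$$1,\qquad uz_k^{\pm1},\qquad t_0/u,\qquad t_0t_s\quad(1\le s\le4).$$

Let $\mathcal H_r$ be the family of hyperplanes $\alpha_r-\gamma\in\mathbb Z$ and $\alpha_r+\alpha_s\in\mathbb Z$, $s\ne r$. Away from the walls and $\mathcal H_0$, the function $\operatorname{val}D$ is locally affine. So $\operatorname{val}S_\lambda=\operatorname{val}F-\operatorname{val}D$ is locally concave there. By the symmetry (I4), the same holds with $\mathcal H_1$ or $\mathcal H_2$ in place of $\mathcal H_0$.

No hyperplane belongs to all three families. Inside a chamber, local concavity can therefore fail only where two distinct hyperplanes meet. These points form a locally finite union of subspaces of codimension two. A generic segment in the chamber misses them, so $\operatorname{val}S_\lambda$ is concave along it. By continuity it is concave along every segment in the closed chamber. ∎

### The tiling

Use the Euclidean norm $|x|^2=\sum_r\alpha_r^2+\gamma^2+2\zeta^2$. Let $L\subset X$ consist of the points whose seven coordinates are all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. This is a translate of the root lattice $E_6$. Let $\Gamma$ be the group generated by the translations preserving $L$ and the point reflections $x\mapsto2\ell-x$, $\ell\in L$.

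Put $w=(\frac16,\dots,\frac16;\frac12)$, so that $|x-w|^2=|x|^2-2\zeta+\frac13$ on $X$. The points of $L$ nearest to $w$ have $|x-w|^2=\frac43$. They are the 27 points obtained from
$$(1,0,0,0,0,0;0),\qquad(1,0,0,0,0,0;1),\qquad(\tfrac12,\tfrac12,\tfrac12,\tfrac12,-\tfrac12,-\tfrac12;\tfrac12)$$
by permuting the first six coordinates. Their convex hull $P$ is the Gosset polytope $2_{21}$, with centre $w$. We use the classical description of the Delaunay tiling of $E_6$ ([CS]; see also [ER, §6] and [DGM, §6]):

> The images of $P$ under $\Gamma$ tile $X$. The edges of $P$ have length $\sqrt2$, and its two-dimensional faces are triangles.

The list of vertices shows that $0\le\gamma+\zeta\le2$ and $-1\le\gamma-\zeta\le1$ on $P$. So only the walls $\gamma+\zeta=1$ and $\gamma-\zeta=0$ cut $P$. Both pass through
$$x^*=\big(\tfrac1{10},\tfrac1{10},\tfrac1{10},\tfrac1{10},\tfrac1{10},\tfrac12;\tfrac12\big)=\tfrac35w+\tfrac25\big(0,0,0,0,0,1;\tfrac12\big),$$
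which is an interior point of $P$. They cut $P$ into four six-dimensional polytopes, each containing $x^*$. Call these polytopes and their images under $\Gamma$ *cells*. The cells cover $X$. Since $\Gamma$ permutes the walls, each cell is the intersection of a tile with a chamber.

**Lemma 5.** *Every vertex of a cell is a vertex of its tile.*

*Proof.* We may take the cell to be $P\cap\Sigma$, with $\Sigma$ a chamber. Let $y$ be a vertex of the cell, and let $E$ be the face of $P$ having $y$ in its relative interior.

If $\dim E\ge3$, then $y$ is the midpoint of a segment in $E$ on which both forms $\gamma\pm\zeta$ are constant. This is impossible for a vertex. So $E$ is a point, an edge or a triangle.

Any two vertices of $E$ thus differ by a vector of length $\sqrt2$. Such a vector satisfies $(\gamma\pm\zeta)^2\le\frac32(\gamma^2+2\zeta^2)\le3$. The values of each form at the vertices of $E$ are integers, so they differ by at most $1$. Hence every wall that meets the relative interior of $E$ contains $E$. It follows that $E\subset\Sigma$, and so $E=\{y\}$. ∎

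### The formula

For a function $f$ of one real variable, write
$$f[x]=f(\gamma+\zeta)+f(\gamma-\zeta)+\sum_{r=1}^4f(\alpha_0+\alpha_r)-f(\alpha_0-\gamma).$$
By (4) and $\vartheta(-s)=\vartheta(1+s)=\vartheta(s)-s$, the definition of $S_\lambda$ gives
$$\operatorname{val}S_\lambda=\operatorname{val}R_\lambda+|\lambda|\big(\vartheta[x]-\vartheta(\gamma+\zeta)-\vartheta(\gamma-\zeta)-\alpha_4-\gamma\big).\tag{8}$$

On $X$, the function $f(s)=s$ has $f[x]=1+2\alpha_0+2\gamma$, and the function $f(s)=s^2$ has $f[x]=|x|^2+2\alpha_0$. Hence
$$\vartheta[x]+g[x]=\tfrac12+\gamma-\tfrac12|x|^2.\tag{9}$$

For $x$ in the tile with centre $c$, define
$$\boxed{\ \phi(x)=g[x]+\tfrac12|x-c|^2-\tfrac23 .\ }\tag{10}$$
The argument below applies to each closed tile, so it also shows that these definitions agree where tiles meet. By (9), $\phi(x)+\vartheta[x]$ is affine on each tile. In particular,
$$\phi(x)=\gamma-\zeta-\vartheta[x]\quad\text{on }P.\tag{11}$$

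All the linear forms occurring in $g[x]$ and in $h$ are integers on $L$. Since $g$ is even and periodic, $h$ and $\phi$ are $\Gamma$-invariant. Both vanish at the vertices of the tiles.

Now fix a cell, and consider on it the function
$$W=\operatorname{val}R_\lambda-|\lambda|\phi .$$

1. *$W$ is concave.* The functions $\phi(x)+\vartheta[x]$ and $\vartheta(\gamma\pm\zeta)$ are affine on the cell. By (8), $W$ differs from $\operatorname{val}S_\lambda$ by an affine function, so Lemma 4 applies.

2. *$W\ge0$ at the vertices.* By Lemma 5 we have $h=\phi=0$ there. Lemma 3 then gives $\operatorname{val}R_\lambda\ge0$.

3. *$W=0$ at an interior point.* Near $x^*$, the forms $\alpha_0+\zeta$, $\alpha_0+\alpha_r$ and $\gamma+\alpha_r$ lie in $(0,1)$, while $\alpha_0-\zeta$ and $\alpha_0-\gamma$ lie in $(-1,0)$. So (7) and (11) give
$$h=\alpha_0-\zeta-\vartheta(\gamma+\zeta)-\vartheta(\gamma-\zeta)=\phi$$
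near $x^*$, and $h(x^*)=-\frac25$. By $\Gamma$-invariance, every cell has an interior point with $h=\phi<0$. At such a point Lemma 3 shows that $T_{\lambda\lambda}$ is the unique term of least valuation in (3). Hence $\operatorname{val}R_\lambda=|\lambda|h=|\lambda|\phi$ there.

By steps 1 and 2, $W\ge0$ on the cell. A nonnegative concave function that vanishes at an interior point is identically zero. This proves (a). ∎

## 6. Proof of (b) and (c)

Fix $x$. We choose an expansion
$$R_\lambda=\sum_{\mu\subset\lambda}d_{\lambda\mu}R^*_\mu(z;a,u),\qquad d_{\lambda\mu}\text{ free of }z,\tag{12}$$
in which the limits of the $R^*_\mu$ are independent. Let $v_{\lambda\mu}$ be the valuation at $x$ of the term indexed by $\mu$. We claim that, for small $s\ge0$,
$$\min_{\mu\subset\lambda}\big(v_{\lambda\mu}-|\mu|s\big)=|\lambda|\,\psi(s),\tag{13}$$
where $\psi$ depends on neither $n$ nor $\lambda$.

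*Case $\|\zeta\|=\|\gamma\|$.* Take $a=t_0$ and the expansion (3). Lemma 2 gives independence. Lemma 3 gives (13) with $\psi(s)=\min(0,h(x)-s)$.

*Case $\|\zeta\|\ne\|\gamma\|$.* Let $a$ be a new parameter with exponent $\zeta$. The expansion (12) exists by (3) and (I3). Keep the exponents of all parameters, including $a$, fixed. Move the exponent of the $z_i$ so that $\|\zeta\|$ travels a distance $s$ towards $\|\gamma\|$, and call the resulting point $x_s$.

By (6), this lowers $\rho$ by $s$. By Lemma 2, the terms of (12) now have valuations $v_{\lambda\mu}-|\mu|s$, and the limits of the $R^*_\mu$ are independent for all small $s\ge0$. Lemma 1(1) and part (a) give (13) with $\psi(s)=\phi(x_s)$. This proves the claim.

Say that $\mu$ *survives* if $v_{\lambda\mu}$ is minimal. By Lemma 1(1), the limit of (12) can be taken term by term:
$$\operatorname{lc}R_\lambda=\sum_{\mu\text{ survives}}\operatorname{lc}(d_{\lambda\mu})\,\operatorname{lc}R^*_\mu(z;a,u).$$
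Taking the right derivative of (13) at $s=0$ gives
$$\max\{|\mu|:\mu\text{ survives}\}=e\,|\lambda|,\qquad e=-\psi'(0^+).$$
The number $e$ depends on neither $n$ nor $\lambda$. The case $\lambda=(1)$ shows that $e\in\{0,1\}$.

- If $e=0$, only $\mu=\emptyset$ survives. Then every $\operatorname{lc}R_\lambda$ is free of $z$.
- If $e=1$, then $\mu=\lambda$ survives. The $\operatorname{lc}R_\lambda$ are triangular, with nonzero diagonal, in the independent family $\operatorname{lc}R^*_\mu$. So they are independent. As $R_\emptyset=1$, all the others depend on $z$.

The single function $\operatorname{lc}\tilde R^{(1)}_{(1)}$ therefore decides which alternative holds.

When $e=1$, the $R_\lambda$ with $\lambda\subset m^n$ are independent elements of $V_m$, over the field of $z$-free elements of $\mathcal K$. By counting, they form a basis. By Lemma 1(1), the limit of any nonzero element of $V_m$ is a linear combination of their limits. This proves (b).

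For (c), apply (a) and (b) both at $x$ and at the point $x'$ obtained by interchanging $\gamma$ and $\alpha_4$. By (b), whether the two families of limits are independent does not depend on $n$. By (I5) and (4), $\operatorname{val}N_\lambda=|\lambda|\eta(x)$ for a function $\eta$ independent of $n$ and $\lambda$. By (a), the condition on the norms is then the single equation
$$\phi(x)+\phi(x')=\eta(x),$$
which does not involve $n$. This proves (c). ∎

**Example.** At $x=(\frac16,\dots,\frac16;0)$ we have $h=0$, so the terms $T_{\lambda\emptyset}$ and $T_{\lambda\lambda}$ both have valuation $0$. Along $(\frac16,\dots,\frac16;\zeta)$ with $0\le\zeta\le\frac16$, formula (11) gives $\phi=\frac16-\zeta$. Thus at $x$ the sum (3) cancels down to order exactly $p^{|\lambda|/6}$, and $e=1$. Also $x'=x$, and (I5) gives $\eta(x)=\frac13$. So $x$ is $n$-admissible for every $n$.
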